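\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem-a}{Theorem \ref{spectrum}}
\newtheorem*{theorem-b}{Theorem \ref{super}}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\KS}{\mathbf{K}_{S\text{-}\mathbf{Act}}}
\newcommand{\gtp}{\mathbf{gtp}}
\newcommand{\gS}{\mathbf{gS}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}

\title{On stability and superstability of acts with embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give elementary proofs of the theorems of Mazari-Armida and Rosick\'y which determine the stability cardinals of the class of acts with embeddings and identify its superstability with the monoid being weakly noetherian.

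Superstability is obtained by writing down the limit model: it is an act of functions with finite support. The stability cardinals are obtained by counting equations, and the count also settles the small cardinals that had been left open.

No result of model theory is assumed.
\end{abstract}

\maketitle

{\let\thefootnote\relax\footnote{AMS 2020 Subject Classification: Primary: 03C60, 20M30. Secondary: 03C45, 03C48.}}

\tableofcontents

\section{Introduction}

An act over a monoid $S$ is a set on which $S$ operates. Ordered by the subact relation, the $S$-acts form an abstract elementary class (AEC) in the sense of Shelah \cite{sh88}, denoted by $\KS$. Mazari-Armida and Rosick\'y \cite{mr} showed that stability and superstability of this class are governed by the left ideals of $S$. Their work has precedents in the first-order theory of acts over coherent monoids \cite{iva}, \cite{fogo} and in the theory of modules \cite{maz1}. It has since been continued for pure embeddings \cite{fhm}. The purpose of this paper is to derive the two main theorems of \cite{mr} directly from the definitions.

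The first concerns stability. Let $\gamma(S)$ be the least infinite cardinal such that each left ideal of $S$ has a generating set of size less than $\gamma(S)$, and let $c(S)$ be the number of left congruences on $S$.

\begin{theorem-a}
Let $\lambda\geq |S|+\aleph_0$. Then $\KS$ is stable in $\lambda$ if and only if $c(S)\leq\lambda$ and $\lambda^{<\gamma(S)}=\lambda$.
\end{theorem-a}

For $\lambda\geq 2^{|S|+\aleph_0}$ the condition $c(S)\leq\lambda$ is automatic, and the statement is \cite[3.1]{mr}. There, sufficiency is proved with an independence relation. Necessity is proved by comparing forking with splitting, computing a local character cardinal, and applying Vasey's stability spectrum theory for tame AECs \cite{vaseyt}. Here sufficiency is a count of equations, and necessity is witnessed by one explicit act. This gives the algebraic proof requested in \cite[Question 3.29(2)]{mr}. It also shows that the bound $2^{|S|+\aleph_0}$ in \cite[3.1]{mr} is optimal, which answers \cite[Question 3.29(1)]{mr} (see Example \ref{sharp}).

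The second theorem concerns superstability, that is, uniqueness of limit models in all large cardinals. For a set $X$, let $F(X)$ be the set of functions $\varphi\colon S\to X\times S$ whose first coordinate takes finitely many values, with the action $(s\varphi)(t)=\varphi(ts)$.

\begin{theorem-b}
The following are equivalent for a monoid $S$.
\begin{enumerate}
\item $S$ is weakly left noetherian.
\item For every $\lambda\geq 2^{|S|+\aleph_0}$, $F(\lambda)$ is the unique $\lambda$-limit model up to isomorphism.
\item $\KS$ is superstable.
\end{enumerate}
\end{theorem-b}

The equivalence of (1) and (3) is \cite[4.8]{mr}. The two proofs known to us are both in that paper. One obtains limit models from stability and then uses non-forking to show that they are saturated. The other, in its appendix, combines the small object argument with the theorem of Grossberg and Vasey on equivalent definitions of superstability \cite{grva}. Our proof uses no types and is independent of Theorem \ref{spectrum}. Its main step is that, over a weakly left noetherian monoid, any extension of $F(X)$ embeds into $F(Y)$ once $Y\setminus X$ is large enough (Lemma \ref{key}). Filtering the set $\lambda$ in different ways then shows that $F(\lambda)$ is a limit model of every length at once.

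The act $F(X)$ and Lemma \ref{key} are, as far as we know, new. Several other ideas are not. Fountain and Gould \cite{fogo} described and counted first-order types over coherent monoids by means of congruences, ideals and homomorphisms, and Lemma \ref{upper} follows their method. Lemma \ref{lower} is a concrete form of Shelah's tree argument for instability \cite[Chapter III]{shbook}; for trees of height $\omega$ compare \cite{iva}, \cite[3.5]{fogo}. Proving uniqueness by finding a model that is a limit of two lengths is a standard strategy, usually carried out with arrays of models \cite{shvi}, \cite{gvv}. The role of $F(X)$ is played for modules by direct sums \cite{kuma}, \cite{maz1}. Finally, Lemma \ref{two} is a direct version of the corresponding argument of \cite[\S 4.1]{mr}, which comes from \cite{mlim}.

Section 2 collects the definitions and proves the few standard facts that we need. Sections 3 and 4 prove the two theorems and can be read in either order. Section 4 ends with short proofs of the two algebraic applications in \cite{mr}.

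\section{Preliminaries and basic results}

Throughout, $S$ is a monoid, $|X|$ is the cardinality of $X$, and $\lambda\geq|S|+\aleph_0$ is a cardinal. The definitions agree with those of \cite{mr}.

\subsection{Acts}
An \emph{act} is a possibly empty set $A$ with a map $S\times A\to A$ satisfying $1a=a$ and $s(ta)=(st)a$. We write $A\leq B$ if $A$ is a subact of $B$. Unions and intersections of subacts are subacts. An \emph{embedding} is an injective homomorphism, and it is \emph{over $A$} if it fixes $A$ pointwise. The \emph{left ideals} and \emph{left congruences} of $S$ are the subacts and the congruences of the act $S$. The monoid is \emph{weakly left noetherian} if $\gamma(S)=\aleph_0$.

We use two classical constructions (see \cite{kkm}).

\emph{Gluing.} Let $A\leq C$ and let $f\colon A\to M$ be an embedding. Let $P$ be the disjoint union of $M$ and $C\setminus A$, and let $g\colon C\to P$ be $f$ on $A$ and the identity elsewhere. Setting $s\cdot c=g(sc)$ for $c\in C\setminus A$ makes $P$ an act such that $M\leq P$ and $g$ is an embedding. We say that $P$ is obtained by \emph{gluing $C$ to $M$ along $f$}.

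\emph{Cofree acts.} The set $X^S$ of functions from $S$ to a set $X$ is an act under $(s\varphi)(t)=\varphi(ts)$. If $N$ is an act, any function $h\colon N\to X$ gives a homomorphism
\[
\widehat h\colon N\to X^S,\qquad \widehat h(n)(t)=h(tn),
\]
since $\widehat h(sn)(t)=h(tsn)=(s\widehat h(n))(t)$.

Ideals that need many generators will be used through the following rank function.

\begin{lemma}\label{rank}
Let $\kappa<\gamma(S)$ be an infinite cardinal. There are $s_\alpha\in S$ for $\alpha<\kappa$ and a function $r\colon S\to\kappa+1$ such that, for all $s,t\in S$ and $\alpha<\kappa$,
\[
r(ts)\leq r(s),\qquad r(s_\alpha)=\alpha+1,\qquad r(1)=\kappa.
\]
\end{lemma}
\begin{proof}
Some left ideal $J$ is not generated by fewer than $\kappa$ elements. Choose recursively $s_\alpha\in J\setminus\bigcup_{\beta<\alpha}Ss_\beta$, and let $r(s)=\sup\{\alpha+1 : s_\alpha\in Ss\}$. The three properties follow from $Sts\subseteq Ss$, the choice of the $s_\alpha$, and $S1=S$.
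\end{proof}

\subsection{Abstract elementary classes}
We state the notions only for $\KS$.

\begin{defin}
Fix an act $B$ and consider pairs $(a,N)$ with $B\leq N$ and $a\in N$. Relate $(a,N)$ to $(a',N')$ if some embeddings of $N$ and $N'$ over $B$ into a common act send $a$ and $a'$ to the same element. The \emph{Galois type} $\gtp(a/B;N)$ is the class of $(a,N)$ under the equivalence relation so generated, and $\gS(B)$ is the set of these types. We call $\KS$ \emph{stable in $\lambda$} if $|\gS(B)|\leq\lambda$ whenever $|B|=\lambda$.
\end{defin}

Galois types amount to sets of equations (compare \cite[2.8]{mr}).

\begin{fact}\label{types}
$\gtp(a/B;N)=\gtp(a'/B;N')$ if and only if $a$ and $a'$ satisfy the same equations $sx=tx$ and $sx=b$, where $s,t\in S$ and $b\in B$.
\end{fact}
\begin{proof}
Embeddings over $B$ preserve and reflect these equations. Conversely, if $a$ and $a'$ satisfy the same ones, then $\id_B$ together with $sa\mapsto sa'$ is a well-defined embedding $B\cup Sa\to N'$. Gluing $N$ to $N'$ along it identifies $a$ with $a'$.
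\end{proof}

Limit models go back to \cite{kosh}.

\begin{defin}
Let $M\leq M'$ be acts of size $\lambda$. Then $M'$ is \emph{universal over $M$} if every extension of $M$ of size $\lambda$ embeds into $M'$ over $M$.

For a limit ordinal $\delta<\lambda^+$, a \emph{$(\lambda,\delta)$-limit model} is the union of an increasing continuous chain $(M_i)_{i<\delta}$ of acts of size $\lambda$ in which each $M_{i+1}$ is universal over $M_i$. We call the chain a \emph{witness}. A \emph{$\lambda$-limit model} is a $(\lambda,\delta)$-limit model for some $\delta$.

The class $\KS$ is \emph{superstable} if, for all sufficiently large $\lambda$, it has exactly one $\lambda$-limit model up to isomorphism.
\end{defin}

\begin{lemma}\label{ext}
Let $M'$ be universal over $M$, and let $A\leq C$ with $|C|\leq|M|$. Every embedding $f\colon A\to M$ extends to an embedding $C\to M'$ which sends $C\setminus A$ into $M'\setminus M$.
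\end{lemma}
\begin{proof}
Glue $C$ to $M$ along $f$, and embed the result into $M'$ over $M$.
\end{proof}

The next fact is well known (see \cite{shvi}, \cite{gvv}).

\begin{fact}\label{same}
Let $\delta<\lambda^+$ be a limit ordinal.
\begin{enumerate}
\item If there is a $\lambda$-limit model, then there is a $(\lambda,\delta)$-limit model.
\item Any two $(\lambda,\delta)$-limit models are isomorphic.
\end{enumerate}
\end{fact}
\begin{proof}
(1) Let $(M_i)$ be a witness for some $\lambda$-limit model. By Lemma \ref{ext}, any act of size $\lambda$ embeds into $M_1$ (take $A=\emptyset$), and $M_2$ is universal over its image. So every act of size $\lambda$ has a universal extension. Iterate this $\delta$ times, taking unions at limits.

(2) Given witnesses $(M_i)_{i<\delta}$ and $(N_i)_{i<\delta}$, we build an increasing chain of isomorphisms $f_i$, each from a subact of $M_i$ onto a subact of $N_i$. Let $f_0=\emptyset$ and take unions at limits. For even $i$, use Lemma \ref{ext} to extend $f_i$ to an embedding $f_{i+1}\colon M_i\to N_{i+1}$. For odd $i$, extend $f_i^{-1}$ to an embedding $f_{i+1}^{-1}\colon N_i\to M_{i+1}$. The union of the $f_i$ is the required isomorphism.
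\end{proof}

\section{Stability spectrum}

This section proves the following theorem. As usual, $\lambda^{<\gamma(S)}$ is the supremum of $\lambda^\kappa$ over the cardinals $\kappa<\gamma(S)$.

\begin{theorem}\label{spectrum}
Let $\lambda\geq |S|+\aleph_0$. Then $\KS$ is stable in $\lambda$ if and only if $c(S)\leq\lambda$ and $\lambda^{<\gamma(S)}=\lambda$.
\end{theorem}

\subsection{Stability} We begin with the upper bound on the number of types.

\begin{lemma}\label{upper}
If $c(S)\leq\lambda$ and $\lambda^{<\gamma(S)}=\lambda$, then $\KS$ is stable in $\lambda$.
\end{lemma}
\begin{proof}
Let $|B|=\lambda$, $B\leq N$ and $a\in N$. Choose a generating set $G$ of the left ideal $\{s: sa\in B\}$ with $|G|<\gamma(S)$, and put
\[
\rho=\{(s,t): sa=ta\},\qquad E=\{(u,ua): u\in G\}\subseteq S\times B.
\]
For $s\in S$ and $b\in B$, we have $sa=b$ exactly when $(s,b)=(tu,td)$ for some $t\in S$ and $(u,d)\in E$. So $(\rho,E)$ determines $\gtp(a/B;N)$ by Fact \ref{types}. There are at most $c(S)\leq\lambda$ possibilities for the left congruence $\rho$, and at most $\lambda^{<\gamma(S)}=\lambda$ for $E$.
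\end{proof}

\subsection{Characterizing the stability cardinals} For the lower bound we attach a copy of $S$ to each branch of a tree.

\begin{lemma}\label{lower}
If $\lambda^{<\gamma(S)}>\lambda$, then $\KS$ is not stable in $\lambda$.
\end{lemma}
\begin{proof}
Let $\kappa$ be the least cardinal with $\lambda^\kappa>\lambda$. Then $\aleph_0\leq\kappa<\gamma(S)$, so we may take $r$ and the $s_\alpha$ from Lemma \ref{rank}. Let
\[
N=\{(s,\nu): s\in S,\ \nu\colon r(s)\to\lambda\},\qquad t\,(s,\nu)=(ts,\ \nu\rest r(ts)).
\]
Since $r(ts)\leq r(s)$, this is an act and $B=\{(s,\nu)\in N: r(s)<\kappa\}$ is a subact. The minimality of $\kappa$ gives $|B|\leq|S|\cdot\lambda=\lambda$, and equality holds because $r(s_0)=1$.

For $\eta\colon\kappa\to\lambda$ let $a_\eta=(1,\eta)\in N$. For every $\alpha<\kappa$,
\[
s_\alpha a_\eta=(s_\alpha,\ \eta\rest(\alpha+1))\in B.
\]
By Fact \ref{types}, $\gtp(a_\eta/B;N)$ therefore determines $\eta$. Hence $|\gS(B)|\geq\lambda^\kappa>\lambda$.
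\end{proof}

\begin{proof}[Proof of Theorem \ref{spectrum}]
By Lemmas \ref{upper} and \ref{lower}, it remains to see that stability in $\lambda$ implies $c(S)\leq\lambda$. Let $B$ be any act of size $\lambda$. For a left congruence $\rho$, the class of $1$ in the disjoint union $B\sqcup S/\rho$ satisfies $sx=tx$ exactly when $(s,t)\in\rho$. Hence $c(S)\leq|\gS(B)|$.
\end{proof}

\begin{example}\label{sharp}
Let $\mu$ be infinite and let $S$ be the direct sum of $\mu$ copies of $\mathbb{Z}/2\mathbb{Z}$. As $S$ is a group, $\gamma(S)=\aleph_0$ and its left congruences correspond to its $2^\mu$ subgroups. So every $\lambda\geq\mu$ satisfies $\lambda^{<\gamma(S)}=\lambda$, but $\KS$ is stable in $\lambda$ only when $\lambda\geq2^\mu$. Consequently the bound $2^{|S|+\aleph_0}$ of \cite[3.1]{mr} can be replaced by $(|S|+\aleph_0)^+$ for all monoids if and only if the generalized continuum hypothesis holds.
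\end{example}

\section{Limit models}

We first construct the limit models over a weakly left noetherian monoid and characterize superstability. We then turn to injectivity.

\subsection{Superstability} We restate the definition of $F(X)$ in terms of supports.

\begin{defin}
The \emph{support} of $\varphi\in(X\times S)^S$ is the set $\supp\varphi\subseteq X$ of first coordinates of the values of $\varphi$. Let
\[
F(X)=\{\varphi\in(X\times S)^S: \supp\varphi\text{ is finite}\}.
\]
\end{defin}

This is a subact of $(X\times S)^S$ because $\supp(s\varphi)\subseteq\supp\varphi$. If $X\subseteq Y$, then $F(X)\leq F(Y)$.

\begin{lemma}\label{key}
Assume $S$ is weakly left noetherian. If $X\subseteq Y$, $F(X)\leq N$ and $|N|\leq|Y\setminus X|$, then $N$ embeds into $F(Y)$ over $F(X)$.
\end{lemma}
\begin{proof}
Write $N=\{a_i:i<\theta\}$ with $\theta=|N|$, and pick distinct $y_i\in Y\setminus X$ for $i<\theta$. The subacts $N_i=F(X)\cup\bigcup_{j<i}Sa_j$, for $i\leq\theta$, form a continuous chain from $F(X)$ to $N$. Define $h\colon N\to Y\times S$ as follows:
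\begin{itemize}
\item for $\varphi\in F(X)$, let $h(\varphi)=\varphi(1)$;
\item for $n\in N_{i+1}\setminus N_i$, choose $s$ with $n=sa_i$ and let $h(n)=(y_i,s)$.
\end{itemize}
The homomorphism $\widehat h\colon N\to(Y\times S)^S$ fixes each $\varphi\in F(X)$, since $\widehat h(\varphi)(t)=(t\varphi)(1)=\varphi(t)$. If $n\notin F(X)$, then $h$ takes the value $\widehat h(n)(1)=h(n)=(y_i,s)$ only at $n=sa_i$. Hence $\widehat h$ is an embedding over $F(X)$.

We show by induction on $i$ that $\widehat h(n)$ has finite support for every $n\in N_i$. Only the successor step needs an argument, so let $n\in N_{i+1}$. The act $Sn\cap N_i$ is the image of the left ideal $\{t: tn\in N_i\}$ under $t\mapsto tn$, so it has a finite generating set $D\subseteq N_i$. Let $t\in S$. If $tn\notin N_i$, then $h(tn)$ has first coordinate $y_i$. Otherwise $tn=ud$ for some $u\in S$ and $d\in D$, and $h(tn)=\widehat h(d)(u)$. Therefore
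\[
\supp\widehat h(n)\subseteq\{y_i\}\cup\bigcup_{d\in D}\supp\widehat h(d),
\]
which is finite by the induction hypothesis.
\end{proof}

\begin{cor}\label{all}
Assume $S$ is weakly left noetherian and $\lambda\geq2^{|S|+\aleph_0}$. Then $F(\lambda)$ is a $(\lambda,\delta)$-limit model for every limit ordinal $\delta<\lambda^+$.
\end{cor}
\begin{proof}
If $|X|=\lambda$, then $|F(X)|=\lambda$. Indeed, $F(X)$ contains the constant functions, and each finite subset of $X$ is the support of at most $2^{|S|+\aleph_0}$ functions.

Partition $\lambda$ into sets $Q$ and $P_j$ for $j<\delta$, all of size $\lambda$, and let $X_i=Q\cup\bigcup_{j<i}P_j$. Since supports are finite, the chain $(F(X_i))_{i<\delta}$ is continuous and has union $F(\lambda)$. Each $F(X_{i+1})$ is universal over $F(X_i)$ by Lemma \ref{key}.
\end{proof}

For other monoids, limit models of different lengths can be told apart.

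\begin{lemma}\label{two}
Assume $S$ is not weakly left noetherian and $\lambda\geq\aleph_1$. If $M$ is a $(\lambda,\omega)$-limit model and $N$ is a $(\lambda,\omega_1)$-limit model, then $M\not\cong N$.
\end{lemma}
\begin{proof}
Fix witnesses $(M_n)_{n<\omega}$ and $(N_i)_{i<\omega_1}$. Apply Lemma \ref{rank} with $\kappa=\aleph_0$, and let $I_n=\bigcup_{k<n}Ss_k$ and $I=\bigcup_{n<\omega}I_n$. Note that $s_n\notin I_n$, since $r\leq n$ on $I_n$.

Starting from $f_0=\emptyset$, Lemma \ref{ext} gives an increasing chain of embeddings $f_n\colon I_n\to M_n$ with $f_{n+1}(s_n)\notin M_n$. Their union is an embedding $I\to M$ whose image lies in no $M_n$, and hence in no cyclic subact $Sm$ of $M$.

In contrast, any embedding $I\to N$ has its image in some $N_i$, because $I$ is countably generated. By Lemma \ref{ext} it extends to $S$, so its image lies in a cyclic subact of $N$.
\end{proof}

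\begin{theorem}\label{super}
The following are equivalent for a monoid $S$.
\begin{enumerate}
\item $S$ is weakly left noetherian.
\item For every $\lambda\geq 2^{|S|+\aleph_0}$, $F(\lambda)$ is the unique $\lambda$-limit model up to isomorphism.
\item $\KS$ is superstable.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$ is Corollary \ref{all} together with Fact \ref{same}(2), and $(2)\Rightarrow(3)$ holds by definition.

$(3)\Rightarrow(1)$: Take any uncountable $\lambda$ for which there is a unique $\lambda$-limit model. By Fact \ref{same}(1) there are a $(\lambda,\omega)$-limit model and a $(\lambda,\omega_1)$-limit model. They are isomorphic, so $S$ is weakly left noetherian by Lemma \ref{two}.
\end{proof}

\subsection{Algebraic results}
The algebraic applications in \cite{mr} are proved there with limit models. An explicit subact of a cofree act can be used instead.

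An act $E$ is \emph{$\kappa$-injective} if every homomorphism into $E$ from a left ideal with fewer than $\kappa$ generators extends to $S$. It is \emph{weakly injective} if this holds for all left ideals. It is \emph{absolutely pure} if every homomorphism $A\to E$ extends to $C$ whenever $A\leq C$, $A$ is finitely generated and $C$ is finitely presented.

\begin{lemma}\label{bounded}
Let $\kappa<\gamma(S)$ be an infinite regular cardinal, and let $E\leq\kappa^S$ be the act of functions $S\to\kappa$ with range bounded in $\kappa$.
\begin{enumerate}
\item If $A\leq C$ and $A$ has fewer than $\kappa$ generators, then every homomorphism $f\colon A\to E$ extends to $C$.
\item $E$ is not weakly injective.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By regularity, $f[A]\subseteq\alpha^S$ for some $0<\alpha<\kappa$. Define $h\colon C\to\alpha$ by $h(a)=f(a)(1)$ on $A$ and $h=0$ elsewhere. Then $\widehat h\colon C\to\alpha^S\leq E$ extends $f$, since $\widehat h(a)(t)=f(ta)(1)=f(a)(t)$ for $a\in A$.

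(2) Take $r$ and the $s_\alpha$ from Lemma \ref{rank}, and let $I=\bigcup_{\alpha<\kappa}Ss_\alpha$. The homomorphism $\widehat r\colon S\to(\kappa+1)^S$ maps $I$ into $E$, because $\widehat r(s_\alpha)(t)\leq\alpha+1$. Suppose that a homomorphism $g\colon S\to E$ extends $\widehat r\rest I$, and let $\varphi=g(1)$. Then $\varphi(s_\alpha)=(s_\alpha\varphi)(1)=\widehat r(s_\alpha)(1)=\alpha+1$ for all $\alpha<\kappa$. This is impossible, as $\varphi$ is bounded.
\end{proof}

We recover the characterizations in \cite[4.16, 4.19]{mr}. The case $\kappa=\aleph_0$ of the first is due to Gould \cite[3.7]{g-co}.

\begin{cor}
Let $\kappa$ be an infinite regular cardinal.
\begin{enumerate}
\item All $\kappa$-injective acts are weakly injective if and only if $\gamma(S)\leq\kappa$.
\item All absolutely pure acts are weakly injective if and only if $S$ is weakly left noetherian.
\end{enumerate}
\end{cor}
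\begin{proof}
Lemma \ref{bounded} gives both forward implications, with $\kappa=\aleph_0$ for (2). The backward implication of (1) holds by definition. That of (2) follows from it, since $S$ is a finitely presented act and so absolutely pure acts are $\aleph_0$-injective.
\end{proof}

\end{document}
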